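\documentclass[]{article}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage{latexsym}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\prf}{\noindent{\it Proof.} }
\newcommand{\cbdo}{\hfill$\Box$}

\begin{document}

\title{A short solution of the Erd\H{o}s four-edge intersection problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f(n,k)$ be the least size of an $n$-vertex graph which shares at
least $k$ edges with each of its relabellings.  Answering a question of
Erd\H{o}s, \.{Z}ak recently showed that $f(n,4)=2n-4$ when $n$ is large.
We give a short proof of this theorem.

The new idea is to apply the sunflower lemma to the closed neighbourhoods
of suitable low-degree vertices.  This gives a kernel of at most two
vertices, and a single extension lemma disposes of the edges which avoid
it.  The edges at the kernel are handled by prescribing at most six values
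of the relabelling.  The same argument gives the theorem of Fang and Hou
that $f(n,5)=2n-2$ for large $n$.
\end{abstract}

\section{Introduction}

All graphs are finite and simple.  We write $e(G)=|E(G)|$,
$N[v]=N(v)\cup\{v\}$ and $d(v,S)=|N(v)\cap S|$.  A permutation $\sigma$ of
$V(G)$ \emph{preserves} an edge $uv$ of $G$ if $\sigma(u)\sigma(v)$ is also
an edge of $G$.  Let $I_G(\sigma)$ be the number of preserved edges.  This
is the number of edges common to $G$ and its relabelling $\sigma(G)$.  We
denote by $f(n,k)$ the least size of an $n$-vertex graph $G$ such that
$I_G(\sigma)\geq k$ for all $\sigma$.

The question whether $f(n,4)=2n-4$ and $f(n,5)=2n-2$ was raised by
Erd\H{o}s in 1977; see~\cite{FH,zakA} for its history and~\cite{MRS,zak1}
for more general settings.  Fang and Hou~\cite{FH} established the second
equality for large $n$.  \.{Z}ak obtained the first one
asymptotically~\cite{zakA} and then exactly~\cite{zak}.  Our purpose is to
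give a simpler proof of the exact result.

\begin{thm}[\.{Z}ak~\cite{zak}]\label{main}
If $n$ is sufficiently large, then
\[
 f(n,4)=2n-4.
\]
In particular, every graph $G$ of large order $n$ with $e(G)\leq2n-5$ admits
a permutation $\sigma$ with $I_G(\sigma)\leq3$.
\end{thm}

Our proof works for $n\geq10^{22}$; the constants have not been optimized.

Erd\H{o}s's example $K_{2,n-2}$ shows that $f(n,4)\leq2n-4$.  To see this,
let $Q,Q'$ be the two-vertex classes of two copies on the same vertex set.
If $Q\cap Q'=\emptyset$, both copies contain all four pairs between $Q$ and
$Q'$.  If $v\in Q\cap Q'$, both copies join $v$ to the at least $n-3$
vertices outside $Q\cup Q'$.

The proof of the lower bound in~\cite{zak} uses a core which grows with
$n$, the equality case of a first-moment estimate, and three extension
lemmas.  It treats separately the graphs with no, one and two
almost-universal vertices.  We avoid all of this by first finding a
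sunflower of closed neighbourhoods whose kernel $P$ has at most two
vertices.  Once the edges meeting $P$ are deleted, these neighbourhoods are
disjoint.  Their centres then provide images both for the high-degree
vertices and for the neighbours of those images, and no common edge is
created, however large the degrees are.  It remains to count a few edges at
$P$.  We use only two outside results, the sunflower lemma and the local
lemma for permutations.

Several ingredients come from earlier work.  The plan of
Lemma~\ref{extend} is that of Fang and Hou~\cite{FH}: exchange a core with
a low-degree buffer, place the neighbours of the buffer, and finish with the
local lemma.  Low-degree vertices with disjoint neighbourhoods are a familiar
device in graph packing; see, for instance,~\cite{zakA}.  For two-element
sets, identity~\eqref{count} and its consequence in Section~\ref{two} are
\.{Z}ak's defect lemma~\cite[Lemma~11]{zak}, and the map used there for a
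$K_4$ is also his.  The transpositions in Section~\ref{one} are modelled on
the treatment of an almost-universal vertex in~\cite[Lemma~3.1]{FH}
and~\cite{zak}.

\section{Tools}

A family of sets is a \emph{sunflower} with \emph{kernel} $P$ if any two of
its members intersect exactly in $P$.

\begin{thm}[Erd\H{o}s--Rado~\cite{ER}]\label{sunflower}
Every family of more than $s!\,(t-1)^s$ distinct sets, each of size at most
$s$, contains a sunflower with $t$ members.
\end{thm}

Let $R$ be a finite set.  A \emph{pattern} is an injection from a non-empty
subset of $R$ into $R$.  For a pattern $M$, let $\Pr(M)$ be the probability
that a uniformly random permutation of $R$ extends $M$.  Write $M\sim M'$ if
the domains of $M$ and $M'$ intersect or their ranges intersect; in
particular $M\sim M$.

\begin{thm}[Erd\H{o}s--Spencer~\cite{ES}, Lu--Sz\'ekely~\cite{LS}]
\label{lll}
Let $\mathcal M$ be a family of patterns such that
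\[
 \sum_{M'\in\mathcal M,\ M'\sim M}\Pr(M')\leq\frac14
 \qquad\text{for every }M\in\mathcal M.
\]
Then some permutation of $R$ extends no member of $\mathcal M$.
\end{thm}

This is the lopsided local lemma for permutations with the usual weights
$\lambda_M=2\Pr(M)$, for which
$\lambda_M\prod_{M'\sim M}(1-\lambda_{M'})\geq\lambda_M/2=\Pr(M)$.

\section{The buffer and the kernel}

Let $A$ be a set of at most six vertices of a graph $F$.  Call an injection
$\pi:A\to V(F)$ \emph{admissible} if, for every $a\in A$, at least one of
$a$ and $\pi(a)$ has degree at most four.

\begin{lem}\label{extend}
Let $F$ be a graph of order $n\geq10^6$ with $e(F)\leq2n$.  Suppose that $F$
has a set $B$ of $3000$ vertices of degree at most four whose closed
neighbourhoods are pairwise disjoint.  Then every admissible
$\pi:A\to V(F)$ extends to a permutation of $V(F)$ all of whose preserved
edges lie inside $A$.
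\end{lem}

\prf
For each $a\in A$ choose $a^*\in\{a,\pi(a)\}$ of degree at most four, and put
\[
 C=A\cup\pi(A)\cup\bigcup_{a\in A}N(a^*)\cup\{v:d(v)>n/100\}.
\]
Then $|C|\leq6+6+24+400<500$, so at least $2500$ vertices $b\in B$ satisfy
$N[b]\cap C=\emptyset$.  Among these choose a set $B_1$ of size $|C|-|A|$,
and let $X=N(B_1)$, so that $|X|\leq2000$.  Among the rest of them choose a
set $B_2$ of size $|X|$.  The sets $C,B_1,X,B_2$ are pairwise disjoint, and
their union $W$ has at most $5000$ vertices.  Extend $\pi$ to a permutation
of $W$ by arbitrary bijections
\[
 C\setminus A\to B_1,\qquad B_1\to C\setminus\pi(A),
\]
and by transpositions pairing $X$ with $B_2$.

Consider a preserved edge inside $W$.  The vertices of $B_2$ are isolated in
$F[W]$, so this edge avoids both $B_2$ and $\pi^{-1}(B_2)=X$.  Hence the edge
and its image lie in $F[C\cup B_1]$.  In that graph the vertices of $B_1$ are
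isolated, so the edge also avoids $B_1$ and $\pi^{-1}(B_1)=C\setminus A$.
Thus it lies inside $A$.

Put $R=V(F)\setminus W$ and $m=|R|$.  Let $\mathcal M$ consist of the
following patterns on $R$:
\begin{enumerate}
\item $u\mapsto u'$, $v\mapsto v'$, where $uv$ and $u'v'$ are edges;
\item $u\mapsto u'$, where $wu$ and $\pi(w)u'$ are edges for some $w\in W$.
\end{enumerate}
If a permutation of $R$ extends none of these patterns, then its union with
$\pi$ preserves no edge meeting $R$.  It therefore suffices to check the
hypothesis of Theorem~\ref{lll}.

Fix $u\in R$.  It belongs to the domain of at most
$d(u)\cdot2e(F)\leq n^2/25$ patterns of the first kind.  In a pattern of the
second kind we must have $w\in X\cup B_2$.  Indeed, if $w\in C\cup B_1$, then
one of $w,\pi(w)$ is a vertex $a^*$ or a vertex of $B_1$, and has no
neighbour in $R$.  If $w\in X$, then $u'\in N(B_2)$, which leaves at most
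$8000$ choices of $u'$ altogether.  Moreover, $u$ has at most one neighbour
$w\in B_2$, and this gives at most $d(\pi(w))\leq n/100$ further choices,
since $\pi(w)\notin C$.  As $n\geq10^6$ and $m-1\geq0.99n$, the patterns with
$u$ in their domain have total probability at most
\[
 \frac{n^2/25}{m(m-1)}+\frac{n/100+8000}{m}<0.041+0.019<\frac1{16}.
\]
Since $\pi$ is an involution on $X\cup B_2$, the family $\mathcal M$ is
closed under taking inverses.  Hence the same bound holds for the patterns
with $u$ in their range.  Every pattern has at most two vertices in its domain
and two in its range, so each sum in Theorem~\ref{lll} is at most $4/16$.
\cbdo

\medskip
The next lemma shows that a buffer $B$ always appears after deleting the
edges incident with at most two vertices.  We use the identity
\begin{equation}\label{count}
 \sum_{v\notin S}\bigl(d(v)+d(v,S)\bigr)=2e(G)-2e(G[S])
 \qquad(S\subseteq V(G)),
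\end{equation}
in which both sides count twice every edge not contained in $S$.

\begin{lem}\label{kernel}
Let $G$ be a graph of order $n\geq10^{22}$ with $e(G)\leq2n$.  There are
disjoint sets $P,B\subseteq V(G)$, with $|P|\leq2$ and $|B|=3000$, such that
\begin{enumerate}
\item $P\subseteq N(b)$ and $d(b)\leq4-|P|$ for every $b\in B$;
\item the sets $N[b]\setminus P$, $b\in B$, are pairwise disjoint;
\item every admissible $\pi:A\to V(G)$ extends to a permutation $\sigma$ of
$V(G)$ such that each preserved edge meets $P\cup\sigma^{-1}(P)$ or lies
inside $A$.
\end{enumerate}
\end{lem}

\prf
Let $L$ be the set of vertices of degree at least $40$; then $|L|\leq n/10$.
By~\eqref{count}, at most $4n/5$ vertices outside $L$ have
$d(v)+d(v,L)\geq5$.  Hence at least $n/10$ vertices $v\notin L$ satisfy
\begin{equation}\label{small}
 d(v)+d(v,L)\leq4.
\end{equation}
Their closed neighbourhoods have at most five elements, so no set occurs as
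$N[v]$ for more than five of them.  This gives at least
$n/50>5!\cdot3000^5$ distinct sets.  By Theorem~\ref{sunflower}, there is a
set $B$ of $3000$ of these vertices whose closed neighbourhoods form a
sunflower.  Let $P$ be its kernel.  Then the second assertion holds.

A vertex of $P$ has at least $2999$ neighbours in $B$, so $P\subseteq L$.
Thus $P\cap B=\emptyset$ and $P\subseteq N(b)$ for every $b\in B$.
Now~\eqref{small} gives $|P|\leq d(b)\leq4-|P|$.  This proves the first
assertion and the bound $|P|\leq2$.

Finally, let $F$ be the spanning subgraph of $G$ obtained by deleting all
edges which meet $P$.  Apply Lemma~\ref{extend} to $F$, $B$ and $\pi$, and
call the resulting permutation $\sigma$.  If a preserved edge of $G$ avoids
$P\cup\sigma^{-1}(P)$, then both this edge and its image belong to $F$, so it
lies inside $A$. \cbdo

\section{Proof of Theorem~\ref{main}}

Let $G$ have $n\geq10^{22}$ vertices and at most $2n-5$ edges, and take $P$
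and $B$ from Lemma~\ref{kernel}.  We shall choose an admissible map whose
extension $\sigma$, given by that lemma, preserves at most three edges.  If
$P=\emptyset$, the empty map gives $I_G(\sigma)=0$.  We may therefore assume
that $|P|\in\{1,2\}$.

Call a vertex $v\notin P$ \emph{light} if $d(v)+d(v,P)\leq3$.
By~\eqref{count},
\begin{equation}\label{defect}
 \sum_{v\notin P}\bigl(4-d(v)-d(v,P)\bigr)\geq4(n-|P|)-2e(G)\geq2,
\end{equation}
so light vertices exist.  Let $y$ be a light vertex of minimum degree.

\subsection{One kernel vertex}\label{one}

Let $P=\{p\}$.  If $p$ has a neighbour $v$ of degree at most two, prescribe
the transposition $p\leftrightarrow v$.  Every preserved edge meets $\{p,v\}$,
so either it or its image is incident with $v$.  Apart from $pv$, there is at
most one edge of each of these two kinds.  Hence $I_G(\sigma)\leq3$.

Otherwise all vertices of $B$ have degree three.  Also $py\notin E(G)$,
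because a light neighbour of $p$ would have degree at most two.  Since
$|N[y]|\leq4$, there is $b\in B$ such that $N[b]\setminus P$ is disjoint from
$N[y]$.  Write $N(b)=\{p,x,x'\}$ and prescribe
\[
 p\leftrightarrow b,\qquad x\leftrightarrow y.
\]
This map is admissible, as $d(b),d(y)\leq3$.  Since $xy\notin E(G)$, every
preserved edge meets $\{p,b\}$, so either it or its image is one of
$bp,bx,bx'$.  The edge $bx$ is exchanged with the non-edge $py$.  Thus only
$bp$, $bx'$ and the preimage of $bx'$ can be preserved.

\subsection{Two kernel vertices}\label{two}

Let $P=\{p,q\}$.  Then $N(b)=P$ for every $b\in B$, and in particular no
vertex of $B$ is light.  A light vertex has at most one neighbour in $P$, so
we may assume that $py\notin E(G)$.  Take distinct $b_1,b_2\in B$ and prescribe
\[
 b_1\mapsto p,\qquad b_2\mapsto q,\qquad p\mapsto y,\qquad q\mapsto b_1.
\]
Next we arrange that every neighbour of $y$, with at most one exception, is
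the image of a non-neighbour of $p$.
\begin{enumerate}
\item If $d(y)\leq1$, nothing more is needed.
\item If $d(y)=2$, choose $r\in N(y)\setminus P$ and add $y\mapsto r$.
\item If $d(y)=3$, then every light vertex has degree three, has no neighbour
in $P$, and contributes exactly one to~\eqref{defect}.  So there is a second
light vertex $z$.  Choose distinct $r,s\in N(y)$, nonadjacent if possible, and
add $y\mapsto r$ and $z\mapsto s$.
\end{enumerate}
The added images lie in $N(y)\setminus P$, so they differ from $p,q,y,b_1$.
Hence the map is injective.  It is admissible because each prescribed pair
contains one of $b_1,b_2,y,z$.

Here $\sigma^{-1}(P)=\{b_1,b_2\}$, and all edges at these two vertices meet
$P$.  Therefore every preserved edge meets $P$, except possibly $yz$ when
$d(y)=3$.  At most $d(b_1)=2$ edges at $q$ are preserved.  If $pw$ is
preserved, then $\sigma(w)\in N(y)$, and by our arrangement this happens for
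at most one neighbour $w$ of $p$.  Thus $I_G(\sigma)\leq3$, unless $d(y)=3$
and both $yz$ and $rs$ are edges.

In that situation, by the choice of $r$ and $s$, the set $N[y]$ induces a
$K_4$ containing $z$.  Write $N[y]=N[z]=\{y,z,r',s'\}$ and use instead the
admissible map
\[
 b_1\mapsto p,\quad b_2\mapsto q,\quad p\mapsto y,\quad q\mapsto z,\quad
 y\mapsto r',\quad z\mapsto s'.
\]
As before, every preserved edge other than $yz$ meets $P$.  Its image then
meets $\{y,z\}$ and so lies in the $K_4$.  Hence the edge itself lies inside
$\{p,q,y,z\}$.  Since $y$ and $z$ have no neighbour in $P$, only $pq$ and $yz$
can be preserved.

In all cases $I_G(\sigma)\leq3$.  Together with the example $K_{2,n-2}$, this
proves that $f(n,4)=2n-4$. \cbdo

\medskip
\noindent{\it Remark.}
The five-edge theorem of~\cite{FH} follows as well.  Let $n\geq10^{22}$ and
$e(G)\leq2n-3$.  If $|P|\leq1$, then~\eqref{defect} still holds, and the
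argument above gives $I_G(\sigma)\leq3$.  If $P=\{p,q\}$, prescribe
$p\leftrightarrow b_1$ and $q\leftrightarrow b_2$.  Every preserved edge meets
$P$, and there are at most two at each of $p$ and $q$.  Hence
$f(n,5)\geq2n-2$, and Mullin's example, the wheel, gives equality
(see~\cite[Section~2]{FH}).

\section*{Declaration on the use of artificial intelligence}
The argument and the text of this note were produced by an AI system.  They
have not been refereed or formally verified.

\begin{thebibliography}{9}

\bibitem{ER}
P.~Erd\H{o}s and R.~Rado, Intersection theorems for systems of sets,
{\it J. London Math. Soc.} 35 (1960), 85--90.

\bibitem{ES}
P.~Erd\H{o}s and J.~Spencer, Lopsided Lov\'asz local lemma and Latin
transversals, {\it Discrete Appl. Math.} 30 (1991), 151--154.

\bibitem{FH}
C.~Fang and J.~Hou, On the Erd\H{o}s five-edge intersection problem,
arXiv:2608.13071 (2026).

\bibitem{LS}
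L.~Lu and L.~Sz\'ekely, Using Lov\'asz Local Lemma in the space of random
injections, {\it Electron. J. Combin.} 14 (2007), \#R63.

\bibitem{MRS}
R.~C.~Mullin, B.~K.~Roy and P.~J.~Schellenberg, Isomorphic subgraphs having
minimal intersections, {\it J. Austral. Math. Soc. Ser. A} 35 (1983),
287--306.

\bibitem{zak1}
A.~\.{Z}ak, Near packings of graphs, {\it Electron. J. Combin.} 20(2) (2013),
\#P36.

\bibitem{zakA}
A.~\.{Z}ak, An asymptotic solution to the Erd\H{o}s four-edge intersection
problem, arXiv:2608.17727 (2026).

\bibitem{zak}
A.~\.{Z}ak, The Erd\H{o}s four-edge intersection problem, arXiv:2608.25153
(2026).

\end{thebibliography}

\end{document}
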